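\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EM}{E(\mathcal{M},\tau)}
\newcommand{\ED}{E(\mathcal{D},\tau)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Stability of symmetric spaces of measurable operators]
{Krivine--Maurey stability of symmetric spaces of measurable operators}
\author{Claude}
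\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 subject classification} 46L52, 46L51, 46E30, 46B20, 46B03, 47L20}

\begin{abstract}
Let $\tau$ be a faithful normal semifinite trace on a von Neumann algebra $\M$, and let $E$ be a strongly symmetric Banach function space on $[0,\tau(\one))$. We prove that $\EM$ is stable in the sense of Krivine and Maurey in exactly two cases: (i) $\M$ is of type I and the diagonal part of $\EM$ is stable, or (ii) $\EM=L_2(\M,\tau)$ with proportional norms. In particular $\EM$ is stable whenever $E$ is stable and $\M$ is of type I, which solves a problem of Czerwi\'nska and Kami\'nska. The characterization contains the theorem of Arazy and Raynaud on unitary ideals and, for semifinite algebras, the theorem of Marcolino Nhany on $L_p$-spaces. As an application, an Orlicz--Lorentz or Lorentz space over a type I algebra is stable if and only if it does not contain $c_0$. We finish with an isomorphic version of the lifting theorem, valid when the Hardy operator is bounded on $E$.
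\end{abstract}

\maketitle

\section{Preliminaries}

This article determines which symmetric spaces of measurable operators are stable Banach spaces. Stability was introduced by Krivine and Maurey \cite{KM} in order to extend the theorem of Aldous \cite{Al} that every infinite dimensional subspace of $L_1$ contains some $\ell_p$. They proved that the spaces $L_p$, $1\le p<\infty$, are stable. Orlicz spaces were then treated by Garling \cite{G}, and Lorentz spaces by Raynaud \cite{R1}.

Two results describe the noncommutative situation. Arazy \cite{A} and Raynaud \cite{R2} showed independently that stability passes from a symmetric sequence space $E$ to the unitary ideal $C_E$. Marcolino Nhany \cite{MN} showed that for $1\le p<\infty$, $p\neq2$, the space $L_p(\M)$ is stable if and only if $\M$ is of type I. The first result concerns one algebra and the second one family of norms. In the last section of their survey \cite{CK}, Czerwi\'nska and Kami\'nska pose the problem of whether $\EM$ is stable for every stable $E$ and every $\M$ of type I. We prove that it is, and we also show that over all other semifinite algebras the only stable space is $L_2$.

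Throughout, $\tau$ is a faithful normal semifinite trace on a von Neumann algebra $\M$, and $\alpha=\tau(\one)$. No separability or $\sigma$-finiteness is assumed. For a $\tau$-measurable operator $x$ we denote by $e^{|x|}$ the spectral measure of $|x|$, by $s(x)$ the support projection, and by $\|x\|_\infty$ the operator norm. The \emph{distribution function} and the \emph{singular value function} of $x$ are
\[
d(s,x)=\tau\big(e^{|x|}(s,\infty)\big),\qquad \mu(t,x)=\inf\{s\ge0:\ d(s,x)\le t\}.
\]
The same notation is used for functions. We write $x\prec y$ if $\int_0^t\mu(x)\le\int_0^t\mu(y)$ for all $t>0$. We shall use freely that $x+y\prec\mu(x)+\mu(y)$ and $\mu(axb)\le\|a\|_\infty\|b\|_\infty\mu(x)$, see \cite{FK}.

A Banach space $E\neq\{0\}$ of measurable functions on $[0,\alpha)$ is \emph{symmetric} if $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. It is \emph{strongly symmetric} if in addition $\|f\|_E\le\|g\|_E$ whenever $f,g\in E$ and $f\prec g$. Order continuity and the Fatou property each imply the latter condition \cite{BS,KPS}. From now on $E$ is strongly symmetric. The space $\EM$ consists of the $\tau$-measurable $x$ with $\mu(x)\in E$. It is a Banach space under $\|x\|=\|\mu(x)\|_E$, and norm convergence in it implies convergence in measure \cite{DDP,KS}. For von Neumann algebras we refer to \cite{T}.

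A Banach lattice is a \emph{KB-space} if each norm bounded increasing sequence of positive elements converges in norm. This is equivalent to the absence of isomorphic copies of $c_0$, and it implies order continuity \cite[Theorem 1.c.4]{LT}.

Put $\F(\M)=\{x\in\M:\tau(s(x))<\infty\}$, and let $\F_K(\M)$ be the set of $x$ with $\|x\|_\infty\le K$ and $\tau(s(x))\le K$. For the algebra $L_\infty[0,\infty)$ we write simply $\F$ and $\F_K$, and we abbreviate $\chi_t=\chi_{[0,t)}$. For elements $x,y$ of $\F(\M)$ or $\F$,
\begin{equation}\label{eq:HLP}
x\prec y\quad\Longleftrightarrow\quad\int_s^\infty d(r,x)\,dr\le\int_s^\infty d(r,y)\,dr\quad\text{for all }s\ge0,
\end{equation}
and the first integral equals $\tau((|x|-s)^+)$. We denote by $x\oplus y$ the non-increasing function in $\F$ with distribution function $d(\cdot,x)+d(\cdot,y)$. If $x=pxp$ and $y=p^\perp yp^\perp$ for a projection $p$, then $\mu(x+y)=x\oplus y$.

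The support of a direct sum may have measure greater than $\alpha$, so we extend the norm to $\F$. Let $c$ be the infimum of the traces of the non-zero projections in $\M$. For $f\in\F$ let $f^\circ$ be the restriction of $\mu(f)$ to $[0,\alpha)$, in which, if $c>0$, the values on $[0,c)$ are replaced by their mean. Set
\[
\|f\|=\|f^\circ\|_E,\qquad \varphi(t)=\|\chi_t\|.
\]
Since $f\prec g$ implies $f^\circ\prec g^\circ$, and $(f+g)^\circ\prec f^\circ+g^\circ$, this is a norm on $\F$ which is monotone with respect to $\prec$. If $x_1,\dots,x_k\in\F(\M)$, then $f=x_1\oplus\dots\oplus x_k$ is constant on $[0,c)$, and hence
\begin{equation}\label{eq:ext}
\|f\|=\|f\chi_\alpha\|_E .
\end{equation}
In particular the two meanings of $\|\cdot\|$ agree. The averaging only serves to make $\varphi(0+)=0$ when $c>0$. The function $\varphi$ is positive and non-decreasing on $(0,\infty)$, and for $x\in\F(\M)$ and $s>0$,
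\begin{equation}\label{eq:cheb}
s\,\varphi(d(s,x))\le\|x\|\le\|x\|_\infty\,\varphi\big(\tau(s(x))\big).
\end{equation}

\begin{lemma}\label{lm:basic}
Let $b\in\F$, and let $x,y$ both belong to $\F(\M)$ or both to $\F$.
\begin{itemize}
\item[(1)] If $x\prec y$, then $\|x\oplus b\|\le\|y\oplus b\|$.
\item[(2)] $\big|\,\|x\oplus b\|-\|y\oplus b\|\,\big|\le\|x-y\|$.
\item[(3)] If $f\in\F_K$ and $\|f\|_1\le\eta^2$, then $\|f\|\le K\varphi(\eta)+\eta\varphi(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:HLP}. For (2), write $(x,b)=(y,b)+(x-y,0)$ in the direct sum of the two algebras, which gives $x\oplus b\prec(y\oplus b)+\mu(x-y)$. For (3), note that $d(\eta,f)\le\eta$, and split $f$ according to whether $|f|>\eta$ or not.
\end{proof}

The next lemma says that an operator which is small in measure is almost disjoint from all of $\F_K(\M)$, however large its norm is.

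\begin{lemma}\label{lm:cut}
Let $a\in\F_K(\M)$, $z\in\F(\M)$ and $d(\eta,z)\le\eta$. Then for every $b\in\F$,
\[
\big|\,\|(a+z)\oplus b\|-\|a\oplus z\oplus b\|\,\big|\le4K\varphi(2\eta)+4\eta\varphi(2K).
\]
\end{lemma}
\begin{proof}
Write $z=z_1+z_2$, where $z_1=ze^{|z|}(\eta,\infty)$ and $\|z_2\|_\infty\le\eta$. Define
\[
e=s(z_1)\vee s(z_1^*),\qquad\tilde a=e^\perp ae^\perp,\qquad p=s(\tilde a)\vee s(\tilde a^*),\qquad\tilde z=p^\perp zp^\perp .
\]
Then $\tau(e)\le2\eta$, $\tau(p)\le2K$ and $p\le e^\perp$, so that $z_1=p^\perp z_1p^\perp$. Therefore
\[
a-\tilde a=ea+e^\perp ae,\qquad z-\tilde z=pz_2+p^\perp z_2p .
\]
By \eqref{eq:cheb}, $\|a-\tilde a\|\le2K\varphi(2\eta)$ and $\|z-\tilde z\|\le2\eta\varphi(2K)$. Since $\mu(\tilde a+\tilde z)=\tilde a\oplus\tilde z$, Lemma \ref{lm:basic} (2) shows that each of the two norms in the statement differs from $\|\tilde a\oplus\tilde z\oplus b\|$ by at most $\|a-\tilde a\|+\|z-\tilde z\|$.
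\end{proof}

In what follows $\U$ and $\V$ are free ultrafilters on $\mathbb N$. The symbol $\lim_n$ always denotes the limit along $\U$, and $\lim_m$ the limit along $\V$. We call a norm bounded sequence $(z_n)$ in $\F(\M)$ \emph{vanishing} if $\{n:d(\eta,z_n)\le\eta\}\in\U$ for every $\eta>0$. For sequences indexed by $m$ the same term refers to $\V$.

\begin{corollary}\label{cor:cut}
Suppose that $\varphi(0+)=0$. Let $u_n,v_m\in\F_K(\M)$, and let $(z_n)$ and $(w_m)$ be vanishing. Then
\[
\lim_n\lim_m\|u_n+z_n+v_m+w_m\|=\lim_n\lim_m\|(u_n+v_m)\oplus z_n\oplus w_m\|,
\]
and the same is true with $\lim_m\lim_n$ on both sides.
\end{corollary}
\begin{proof}
For fixed $n$, the operators $u_n+z_n+v_m$ lie in one set $\F_{K'}(\M)$. Lemma \ref{lm:cut} with $z=w_m$ and $b=0$ gives
\[
\lim_m\|u_n+z_n+v_m+w_m\|=\lim_m\|(u_n+v_m+z_n)\oplus w_m\|.
\]
Now apply it with $a=u_n+v_m\in\F_{2K}(\M)$, $z=z_n$ and $b=\mu(w_m)$. The error tends to zero along $\U$, uniformly in $m$. The other order is symmetric.
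\end{proof}

\begin{definition}[\cite{KM}]
A Banach space $X$ is \emph{stable} if
\[
\lim_n\lim_m\|x_n+y_m\|=\lim_m\lim_n\|x_n+y_m\|
\]
for all bounded sequences $(x_n)$, $(y_m)$ in $X$ and all $\U$, $\V$.
\end{definition}

Hilbert spaces and subspaces of stable spaces are stable. We shall also need two theorems from \cite{KM}. If $X$ is stable, then so is the Bochner space $L_p(X)$ for $1\le p<\infty$. Every infinite dimensional closed subspace of a stable space contains almost isometric copies of $\ell_p$ for some $1\le p<\infty$.

\begin{example}\label{ex:c0}
In $c_0$ take $x_n=e_1+\dots+e_n$ and $y_m=e_m$. The two iterated limits are $1$ and $2$. By the theorem of James \cite{J}, a space containing $c_0$ contains it almost isometrically, and so is not stable. Thus a stable Banach lattice is a KB-space. In particular a stable symmetric function space is order continuous, and for such a space our standing assumption of strong symmetry holds automatically.
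\end{example}

The remaining sections are arranged as follows. Section 2 deals with commutative algebras and extracts from stability two conditions that involve only singular value functions. Section 3 contains the main results. Theorem \ref{thm:II} treats algebras with a type II summand, Theorem \ref{thm:I} treats type I algebras, and Theorem \ref{thm:main} combines them. The problem from \cite{CK} is answered in Corollary \ref{cor:problem}. In Section 4 we verify the criterion for Orlicz--Lorentz and Lorentz spaces and deduce a renorming theorem.

\section{Stability in symmetric function spaces}

In this section $\D$ is a commutative von Neumann algebra with a faithful normal semifinite trace $\tau$, and it plays the role of $\M$ in the notation above. Thus $\ED$ is a Banach lattice of measurable functions. Atoms of arbitrary measures are allowed.

\begin{lemma}\label{lm:phi}
Let $\ED$ be a KB-space. Then $\varphi(0+)=0$, and if $\alpha=\infty$, then $\varphi(t)\to\infty$ as $t\to\infty$.
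\end{lemma}
\begin{proof}
If $c>0$, then $\varphi(t)=t\varphi(c)/c$ for $t\le c$. If $c=0$, choose non-zero projections $p_j$ with $\tau(p_j)\le2^{-j}$, and let $q_k=\bigvee_{j\ge k}p_j$. The sequence $q_1-q_k$ increases to $q_1$, and hence converges to it in norm. So $\varphi(\tau(q_k))\to0$, while $\tau(q_k)>0$.

If $\alpha=\infty$, there is an increasing sequence of projections $q_k$ of finite trace with $\tau(q_{k+1}-q_k)\ge1$. It is not a Cauchy sequence, and therefore it is not norm bounded.
\end{proof}

For a measurable operator $x$ and $L\in\mathbb N$ define the truncation
\[
x^{(L)}=x\,e^{|x|}(2^{-L},2^L].
\]
The following proposition is a form of the subsequence splitting principle of Kadec and Pe\l czy\'nski. Noncommutative versions of that principle are found in \cite{DDS,Ran}. We give a proof because our hypothesis concerns only $\ED$, and not $E$.

\begin{proposition}\label{prop:trunc}
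Let $\ED$ be a KB-space and $(x_n)$ a norm bounded sequence in $\F(\D)$. For every $\epsilon>0$ there is $K\in\mathbb N$ such that
\[
\lim_n\|x_n^{(L)}-x_n^{(K)}\|<\epsilon\quad\text{for all }L\ge K.
\]
\end{proposition}
\begin{proof}
Assume that $\|x_n\|\le1$. For $k\in\mathbb Z$ put
\[
e_{n,k}=e^{|x_n|}(2^k,2^{k+1}],\qquad t_k=\lim_n\tau(e_{n,k}).
\]
The number $t_k$ is finite by \eqref{eq:cheb} and Lemma \ref{lm:phi}. If $t_k=0$, let $q_k=0$. Otherwise let $q_k$ be one of the projections $e_{n,k}$ whose trace lies in $(t_k/2,2t_k)$. Define
\[
J_L=\{-L,\dots,L-1\},\qquad h_L=\sum_{k\in J_L}2^kq_k .
\]
For fixed $L$, the set of those $n$ for which
\begin{equation}\label{eq:comp}
\tfrac12\tau(q_k)\le\tau(e_{n,k})\le2\tau(q_k)\quad\text{whenever }k\in J_L\text{ and }t_k>0
\end{equation}
belongs to $\U$.

We first bound $h_L$. Pointwise, $h_L\le2\max_{k\in J_L}2^kq_k$. So for $n$ as in \eqref{eq:comp},
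\[
d(r,h_L)\le\sum_{k\in J_L,\ 2^k>r/2}\tau(q_k)\le2\,d(r/2,x_n).
\]
It follows that
\[
\int_s^\infty d(r,h_L)\,dr\le4\int_{s/2}^\infty d(r,x_n)\,dr\le\int_s^\infty d(r,4x_n)\,dr .
\]
By \eqref{eq:HLP}, $h_L\prec4x_n$, and $\|h_L\|\le4$. The increasing sequence $(h_L)$ therefore converges. Choose $K$ such that $\|h_L-h_K\|<\epsilon/4$ for all $L\ge K$.

Fix $L\ge K$, and put $h=h_L-h_K$ and
\[
J=\{k\in J_L\setminus J_K:\ t_k>0\},\qquad y_n=\sum_{k\in J}x_ne_{n,k}.
\]
If $t_k=0$, then $\lim_n\|x_ne_{n,k}\|=0$, because $\varphi(0+)=0$. Hence $\lim_n\|x_n^{(L)}-x_n^{(K)}\|=\lim_n\|y_n\|$. For $s\ge0$ the function $r\mapsto(r-s)^+$ is superadditive on $[0,\infty)$. Thus for $n$ as in \eqref{eq:comp},
\[
\tau\big((|y_n|-s)^+\big)\le2\sum_{k\in J}(2^{k+1}-s)^+\tau(q_k)\le2\tau\big((2h-s)^+\big)\le\tau\big((4h-s)^+\big).
\]
Consequently $y_n\prec4h$, and $\lim_n\|y_n\|\le4\|h\|<\epsilon$.
\end{proof}

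The next definition applies to an arbitrary algebra $\M$.

\begin{definition}
The space $\EM$ satisfies \emph{condition} (S) if
\[
\lim_n\lim_m\|a\oplus z_n\oplus w_m\|=\lim_m\lim_n\|a\oplus z_n\oplus w_m\|
\]
for all $\U$, $\V$, all $a\in\F(\M)$, and all vanishing sequences $(z_n)$, $(w_m)$ in $\F(\M)$.
\end{definition}

\begin{theorem}\label{thm:comm}
If $\ED$ is stable, then it is a KB-space and satisfies condition {\rm(S)}.
\end{theorem}
\begin{proof}
The first claim was noted in Example \ref{ex:c0}. By Lemma \ref{lm:phi} we may apply Corollary \ref{cor:cut} with $u_n=a$ and $v_m=0$. It identifies the two limits in (S) with the two iterated limits of $\|(a+z_n)+w_m\|$, and these are equal.
\end{proof}

The converse also holds, as a special case of Theorem \ref{thm:I} below.

\section{Stability in noncommutative spaces}

We begin with algebras which are not of type I. Such an algebra has a non-zero central projection $q$ for which $q\M$ is of type II. The first lemma uses two sequences in a tensor product of $2\times2$ matrix algebras whose commutation depends on the order of the indices. This is a known way to produce instability in type II algebras; compare \cite{MN} and \cite{FHS}. Here we use it to obtain an identity for the norm.

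\begin{lemma}\label{lm:pauli}
Suppose that $\EM$ is stable and that $q\M$ is of type {\rm II} for a central projection $q\neq0$. Let $y\in\F(\M)$ and $qy=0$. Then, for $f\in\F$ with support of measure at most $\tau(q)$, the number $\|y\oplus f\|$ depends on $f$ only through $\|f\|_2$.
\end{lemma}
\begin{proof}
Let $e\le q$ be a projection of trace $2\theta$, $0<\theta<\infty$, and let $h\in\F(\M)$ satisfy $he=eh=0$. The algebra $e\M e$ is of type II$_1$. By repeated halving of projections it contains a sequence of mutually commuting unital copies of the algebra of $2\times2$ matrices. In the $j$-th copy choose anticommuting self-adjoint unitaries $\sigma_j,\rho_j$, and set $\pi_m=\rho_1\cdots\rho_m$.

Given $s_1,s_2\ge0$, put $\beta=(s_1+s_2)/2$ and $\gamma=(s_1-s_2)/2$. If $n\le m$, then $\sigma_n$ and $\pi_m$ anticommute, and
\[
(\beta\sigma_n+\gamma\pi_m)^2=(\beta^2+\gamma^2)e=\tfrac12(s_1^2+s_2^2)e .
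\]
If $n>m$, they commute, and $\sigma_n\pi_m$ is a self-adjoint unitary of $e\M e$ with trace zero. In that case $|\beta\sigma_n+\gamma\pi_m|$ takes the values $s_1$ and $s_2$ on two projections of trace $\theta$. Stability, applied to $x_n=h+\beta\sigma_n$ and $y_m=\gamma\pi_m$, yields
\begin{equation}\label{eq:merge}
\|h\oplus s_1\chi_\theta\oplus s_2\chi_\theta\|=\Big\|h\oplus\Big(\frac{s_1^2+s_2^2}2\Big)^{1/2}\chi_{2\theta}\Big\| .
\end{equation}

Let $0<t\le\tau(q)$ be finite. The algebra $q\M$ is non-atomic, so we may take for $h$ the sum of $y$ and an operator in $(q-e)\M(q-e)$ with the distribution of any prescribed step function with support of measure at most $t-2\theta$. Hence \eqref{eq:merge} can be applied repeatedly to neighbouring dyadic subintervals of $[0,t)$. We get
\begin{equation}\label{eq:flat}
\|y\oplus f\|=\big\|y\oplus t^{-1/2}\|f\|_2\,\chi_t\big\|
\end{equation}
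for every $f$ which vanishes outside $[0,t)$ and is constant on the dyadic subintervals of $[0,t)$ of some generation.

Taking $y=0$ we see that $\varphi(2^{-j}t)=2^{-j/2}\varphi(t)$, and so $\varphi(0+)=0$. By Lemma \ref{lm:basic} (2) and (3), applied to the dyadic averages of $\mu(f)$, formula \eqref{eq:flat} extends to all $f\in\F$ with support of measure at most $t$. Any two functions as in the statement are covered by a common $t$.
\end{proof}

The summand $q^\perp\M$ may consist of large atoms, which cannot be exchanged with any part of $q\M$. Monotonicity with respect to $\prec$ forces the norm to be Hilbertian there as well.

\begin{lemma}\label{lm:absorb}
Under the assumptions of Lemma \ref{lm:pauli}, let $p\neq0$ be a projection of finite trace $\theta$ with $pq=0$ and $py=yp=0$. For $s,r\ge0$ put
\[
\Psi(s,r)=\|(y+sp)\oplus f\|,
\]
where $f\in\F$ has support of measure at most $\tau(q)$ and $\|f\|_2=r$. Then $\Psi(s,r)=\Psi\big(0,(\theta s^2+r^2)^{1/2}\big)$.
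\end{lemma}
\begin{proof}
The function $\Psi$ is well defined by Lemma \ref{lm:pauli}. Taking $f=rf_0$ for a fixed $f_0$, we see from Lemma \ref{lm:basic} (2) that it is Lipschitz. Fix $R>0$. We must show that the continuous function
\[
G(s)=\Psi\big(s,(R^2-\theta s^2)^{1/2}\big),\qquad0\le s\le R\theta^{-1/2},
\]
is constant.

Let $I$ be a compact subinterval of $(0,R\theta^{-1/2})$. Choose $0<\eta<\tau(q)$ such that $(\theta+\eta)s^2<R^2$ on $I$. Let $s$ and $s'=s-\delta$ be points of $I$, with $|\delta|$ so small that $s''=s+\theta\delta/\eta\ge0$. Since $\theta s'+\eta s''=(\theta+\eta)s$, we have
\[
s\chi_\theta\oplus s\chi_\eta\prec s'\chi_\theta\oplus s''\chi_\eta .
\]
Take $g\in\F$ with support of measure at most $\tau(q)-\eta$ and with $\|g\|_2^2=R^2-(\theta+\eta)s^2$. By Lemma \ref{lm:basic} (1),
\[
G(s)=\|y\oplus s\chi_\theta\oplus s\chi_\eta\oplus g\|\le\|y\oplus s'\chi_\theta\oplus s''\chi_\eta\oplus g\|=\Psi(s',r'),
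\]
where
\[
r'^2=\eta s''^2+\|g\|_2^2=R^2-\theta s'^2+\theta\Big(1+\frac\theta\eta\Big)\delta^2 .
\]
The quantity $R^2-\theta s'^2$ is bounded away from zero on $I$. Hence $G(s)\le G(s')+C\delta^2$, with $C$ independent of $s$ and $s'$. Exchanging the two points gives $|G(s)-G(s')|\le C|s-s'|^2$ for all sufficiently close $s,s'\in I$. Thus $G$ has derivative zero on the open interval, and it is constant.
\end{proof}

\begin{theorem}\label{thm:II}
If $\M$ is not of type {\rm I} and $\EM$ is stable, then $\EM=L_2(\M,\tau)$, and there is $\kappa>0$ such that $\|x\|=\kappa\|x\|_2$ for all $x$ in this space.
\end{theorem}
\begin{proof}
Let $q$ be as above. By Lemma \ref{lm:pauli} with $y=0$ and by homogeneity, there is $\kappa>0$ such that $\|f\|=\kappa\|f\|_2$ for every $f\in\F$ with support of measure at most $\tau(q)$.

Suppose that $x\in\F(\M)$ and that $|x|$ has finite spectrum. Then $|x|=\sum_{i=1}^ks_ip_i+q|x|$, with mutually orthogonal projections $p_i\le q^\perp$ of finite trace. Start with $f=\mu(q|x|)$, and use Lemma \ref{lm:absorb} to remove the terms $s_ip_i$ one at a time. Neither the norm nor the $L_2$-norm changes, and so $\|x\|=\kappa\|x\|_2$. By uniform approximation of $|x|$ on its support, this equality holds on all of $\F(\M)$.

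If $x\in L_2(\M,\tau)$, then the truncations $x^{(L)}$ belong to $\F(\M)$ and converge to $x$ in $L_2(\M,\tau)$. They form a Cauchy sequence in $\EM$, so $x\in\EM$ and $\|x\|=\kappa\|x\|_2$. Conversely, let $x\in\EM$. Then $\kappa\|xe\|_2=\|xe\|\le\|x\|$ for every projection $e\le e^{|x|}[0,L]$ of finite trace. Taking the supremum over $e$ and $L$ gives $x\in L_2(\M,\tau)$.
\end{proof}

We turn to algebras of type I. By the structure theorem \cite[Theorem V.1.27]{T}, such an algebra and its trace can be written as
\[
\M=\bigoplus_iL_\infty(\Omega_i,\nu_i)\,\overline\otimes\,B(H_i),\qquad\tau=\sum_i\int_{\Omega_i}\Tr(\cdot)\,d\nu_i,
\]
with finite measures $\nu_i$. Fix an orthonormal basis in each $H_i$. The elements that are diagonal in these bases form a commutative von Neumann subalgebra $\D$, the \emph{diagonal} of $\M$, on which $\tau$ is semifinite. The space $\ED$ is a subspace of $\EM$.

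Let $(\Omega,\nu)$ be the disjoint union of the spaces $(\Omega_i,\nu_i)$. Since $\F(\M)\subset L_2(\M,\tau)$, each $x\in\F(\M)$ is a strongly measurable function $\omega\mapsto x(\omega)$ with values in the Hilbert--Schmidt operators. If $s_j$ denotes the $j$-th singular number, then
\begin{equation}\label{eq:fibre}
d(s,x)=\int_\Omega\#\{j:\ s_j(x(\omega))>s\}\,d\nu(\omega),\qquad s\ge0 .
\end{equation}
Countably many elements of $\F(\M)$ involve only countably many indices $i$ and basis vectors. When working with sequences we may thus assume that $\nu$ is $\sigma$-finite and that all the operators $x(\omega)$ act on $\ell_2$.

The functions $s_j(x(\cdot))$ are measurable. Placing them on the diagonal and using \eqref{eq:fibre}, we obtain
\begin{equation}\label{eq:same}
\{\mu(x):x\in\F(\M)\}=\{\mu(x):x\in\F(\D)\}.
\end{equation}
In particular $\M$ and $\D$ have the same constant $c$, and they define the same norm on $\F$.

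\begin{lemma}\label{lm:split}
Let $\M$ be of type {\rm I} and let $\ED$ be a KB-space. For every bounded sequence $(x_n)$ in $\EM$ and every $\epsilon>0$ there are a number $T$, operators $u_n\in\F_T(\M)$ and a vanishing sequence $(z_n)$ such that $\|x_n-u_n-z_n\|\le2\epsilon$ for all $n$.
\end{lemma}
\begin{proof}
The number $\|x^{(L)}-x^{(K)}\|$ depends only on $\mu(x)$. By \eqref{eq:same}, Proposition \ref{prop:trunc} therefore holds for norm bounded sequences in $\F(\M)$.

We first show that $\F(\M)$ is dense. Let $x\in\EM$. By Lemma \ref{lm:phi}, $d(s,x)<\infty$ for all $s>0$, and so $x^{(n)}\in\F(\M)$. Since $(x^{(n)})^{(L)}=x^{(L)}$ for $n\ge L$, the proposition applied to the sequence $(x^{(n)})$ shows that it is a Cauchy sequence. It converges to $x$ in measure, and hence in norm.

At the cost of an error $\epsilon$ we may now assume that $x_n\in\F(\M)$. Let $K$ be given by Proposition \ref{prop:trunc}, and set $u_n=x_n^{(K)}$. By \eqref{eq:cheb} and Lemma \ref{lm:phi}, all $u_n$ lie in one set $\F_T(\M)$. Let $L_n$ be the largest $L\in\{K,\dots,K+n\}$ for which $\|x_n^{(L)}-u_n\|<\epsilon$, and put $z_n=x_n-x_n^{(L_n)}$. Then $\|x_n-u_n-z_n\|<\epsilon$ and $\|z_n\|\le\|x_n\|$. The choice of $K$ gives $\lim_nL_n=\infty$. Finally,
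\[
d(2^{-L_n},z_n)=d(2^{L_n},x_n),\qquad\varphi\big(d(2^{L_n},x_n)\big)\le2^{-L_n}\|x_n\| .
\]
As $\varphi$ is positive and non-decreasing on $(0,\infty)$, the sequence $(z_n)$ is vanishing.
\end{proof}

The noncommutativity is now confined to the bounded parts, and it is handled by the next lemma. The lemma can also be deduced from the stability of the spaces $L_{2k}(\M)$ proved in \cite{MN}. We give a direct argument.

\begin{lemma}\label{lm:moment}
Let $\M$ be of type {\rm I} and $u_n,v_m\in\F_T(\M)$. Then for every $k\in\mathbb N$,
\[
\lim_n\lim_m\tau\big(|u_n+v_m|^{2k}\big)=\lim_m\lim_n\tau\big(|u_n+v_m|^{2k}\big).
\]
\end{lemma}
\begin{proof}
By scaling we may assume that $u_n$ and $v_m$ are contractions. Expand $|u_n+v_m|^{2k}$ into words. The trace of a word in $u_n,u_n^*$ alone, or in $v_m,v_m^*$ alone, depends on only one index. By cyclicity, the trace of any other word has the form
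\[
A(n,m)=\int_\Omega\Tr\big(a_n^1b_m^1\cdots a_n^lb_m^l\big)\,d\nu,
\]
where each $a_n^j$ is a non-empty word in $u_n,u_n^*$, and each $b_m^j$ is a non-empty word in $v_m,v_m^*$. Put $r_n(\omega)=\rank u_n(\omega)$ and $r'_m(\omega)=\rank v_m(\omega)$. By \eqref{eq:fibre}, these functions have integrals at most $T$. The contractions $a_n^j(\omega)$ and $b_m^j(\omega)$ have ranks at most $r_n(\omega)$ and $r_m'(\omega)$, respectively.

For $R\in\mathbb N$ let $A_R(n,m)$ be the same integral taken over $\{r_n\le R\}\cap\{r'_m\le R\}$. Consider the functions
\[
\xi_n=\chi_{\{r_n\le R\}}\,a_n^1\otimes\dots\otimes a_n^l,\qquad\zeta_m=\chi_{\{r'_m\le R\}}\,b_m^1\otimes\dots\otimes b_m^l .
\]
They belong to the Hilbert space $\mathcal H$ of square integrable functions on $\Omega$ with values in the Hilbert--Schmidt operators on $\ell_2^{\otimes l}$, and
\[
\|\xi_n\|_{\mathcal H}^2\le\int_{\{r_n\le R\}}r_n^l\,d\nu\le R^{l-1}T .
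\]
The same bound holds for $\zeta_m$. There is a unitary $W$, a cyclic permutation of the tensor factors, such that $\Tr(c_1\cdots c_l)=\Tr(W(c_1\otimes\dots\otimes c_l))$ for all trace class operators $c_j$. Thus
\[
A_R(n,m)=\int_\Omega\Tr(W\xi_n\zeta_m)\,d\nu
\]
is the value of a bounded bilinear form on $\mathcal H$ at $(\xi_n,\zeta_m)$. Both iterated limits of $A_R$ equal the value of this form at the weak limits of $(\xi_n)$ and $(\zeta_m)$.

It remains to show that both iterated limits of $|A-A_R|$ tend to zero as $R\to\infty$. We have
\begin{equation}\label{eq:error}
|A(n,m)-A_R(n,m)|\le\int_{\{r_n>R\}}\min(r_n,r'_m)\,d\nu+\int_{\{r'_m>R\}}\min(r_n,r'_m)\,d\nu .
\end{equation}
In $L_2(\Omega\times(0,\infty))$ let $f_{n,R}$ and $g_m$ be the indicator functions of the sets
\[
\{(\omega,t):r_n(\omega)>R,\ t<r_n(\omega)\}\quad\text{and}\quad\{(\omega,t):t<r'_m(\omega)\}.
\]
Their norms are at most $T^{1/2}$, and the first integral in \eqref{eq:error} is $\langle f_{n,R},g_m\rangle$. Both of its iterated limits equal $\lim_n\langle f_{n,R},g\rangle$, where $g$ is the weak limit of $(g_m)$.

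If $h\in L_2(\Omega\times(0,\infty))$ is bounded and vanishes for $t>L$, then
\[
|\langle f_{n,R},h\rangle|\le L\|h\|_\infty\,\nu\{r_n>R\}\le L\|h\|_\infty T/R .
\]
Such functions $h$ are dense, and so $\sup_n|\langle f_{n,R},g\rangle|\to0$ as $R\to\infty$. The second integral in \eqref{eq:error} is treated in the same way.
\end{proof}

\begin{lemma}\label{lm:distr}
Let $\M$ be of type {\rm I}, $\varphi(0+)=0$ and $u_n,v_m\in\F_T(\M)$. For every $\epsilon>0$ there is $a\in\F(\M)$ such that both iterated limits of $\|\mu(u_n+v_m)-\mu(a)\|$ are less than $\epsilon$.
\end{lemma}
\begin{proof}
By Helly's theorem, the non-negative non-increasing functions in $\F_{2T}$ form a compact subset of $L_1$. Hence the limits
\[
g_1=\lim_n\lim_m\mu(u_n+v_m),\qquad g_2=\lim_m\lim_n\mu(u_n+v_m)
\]
exist in $L_1$. By Lemma \ref{lm:moment}, $\int g_1^{2k}=\int g_2^{2k}$ for all $k\ge1$. The Weierstrass theorem then gives $\int g_1^2\,\psi(g_1)=\int g_2^2\,\psi(g_2)$ for every continuous $\psi$ on $[0,2T]$. Thus $g_1$ and $g_2$ have the same distribution function. Being non-increasing, they are equal.

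By Lemma \ref{lm:basic} (3), both iterated limits of $\|\mu(u_n+v_m)-g_1\|$ are zero. Take $a=u_{n_0}+v_{m_0}$, where $\|\mu(u_{n_0}+v_{m_0})-g_1\|<\epsilon$.
\end{proof}

\begin{theorem}\label{thm:I}
Let $\M$ be of type {\rm I}, with diagonal $\D$. The following are equivalent.
\begin{itemize}
\item[(i)] $\EM$ is stable.
\item[(ii)] $\ED$ is stable.
\item[(iii)] $\ED$ is a KB-space and $\EM$ satisfies condition {\rm(S)}.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Condition (S) involves only singular value functions, so (ii) implies (iii) by Theorem \ref{thm:comm} and \eqref{eq:same}.

Assume (iii). By Lemma \ref{lm:phi}, $\varphi(0+)=0$. Let $(x_n)$ and $(y_m)$ be bounded in $\EM$, and let $\epsilon>0$. Lemma \ref{lm:split} provides $u_n,v_m\in\F_T(\M)$ and vanishing sequences $(z_n)$, $(w_m)$ with
\[
\|x_n-u_n-z_n\|\le2\epsilon,\qquad\|y_m-v_m-w_m\|\le2\epsilon .
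\]
By Corollary \ref{cor:cut}, each iterated limit of $\|x_n+y_m\|$ is within $4\epsilon$ of the corresponding iterated limit of
\[
\|(u_n+v_m)\oplus z_n\oplus w_m\| .
\]
Let $a$ be given by Lemma \ref{lm:distr}. By Lemma \ref{lm:basic} (2), the latter limit is within $\epsilon$ of the corresponding iterated limit of $\|a\oplus z_n\oplus w_m\|$. By (S), this last limit is the same for both orders. Thus the two iterated limits of $\|x_n+y_m\|$ differ by at most $10\epsilon$, and (i) follows.
\end{proof}

Theorems \ref{thm:II} and \ref{thm:I}, together with the stability of Hilbert spaces, give the full characterization.

\begin{theorem}\label{thm:main}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be a strongly symmetric Banach function space on $[0,\tau(\one))$. The space $\EM$ is stable if and only if at least one of the following holds:
\begin{itemize}
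\item[(i)] $\M$ is of type {\rm I} and $\ED$ is stable, where $\D$ is the diagonal of $\M$;
\item[(ii)] $\EM=L_2(\M,\tau)$ with proportional norms.
\end{itemize}
\end{theorem}

For $\M=B(H)$ the diagonal part of $\EM$ is a symmetric sequence space, and we recover the theorem of Arazy and Raynaud. For $E=L_p$ we recover the semifinite case of the theorem of Marcolino Nhany. We can now answer the question from \cite{CK}.

\begin{corollary}\label{cor:problem}
Let $E$ be a stable symmetric Banach function space on $[0,\tau(\one))$, and let $\M$ be of type {\rm I}. Then $\EM$ is stable. Consequently, each of its infinite dimensional closed subspaces contains almost isometric copies of some $\ell_p$, $1\le p<\infty$.
\end{corollary}
\begin{proof}
We verify condition (iii) of Theorem \ref{thm:I}. By Example \ref{ex:c0}, $E$ is strongly symmetric. By Theorem \ref{thm:comm} for the algebra $L_\infty[0,\alpha)$, it is a KB-space and satisfies (S). The singular value functions of elements of $\F(\M)$ belong to $\F(L_\infty[0,\alpha))$. In view of \eqref{eq:ext}, the space $\EM$ also satisfies (S).

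Let $(h_k)$ be a positive, increasing, norm bounded sequence in $\ED$, with pointwise supremum $h$. Then $\mu(h_k)\uparrow\mu(h)$, and so $\mu(h)\in E$. By Lemma \ref{lm:phi}, $d(s,h)<\infty$ for all $s>0$. Hence $h_k\to h$ in measure, that is, $\mu(h)\ge\mu(h-h_k)\downarrow0$. Order continuity of $E$ gives $\|h-h_k\|\to0$. Thus $\ED$ is a KB-space. The last statement follows from the theorem of Krivine and Maurey.
\end{proof}

\section{Orlicz--Lorentz and Lorentz spaces}

Condition (S) is easy to check for the classical norms, because they are asymptotically additive on vanishing sequences. We consider two families.

Let $\Phi:[0,\infty)\to[0,\infty)$ be a non-zero convex function with $\Phi(0)=0$. Let $w$ be a positive non-increasing function on $(0,\alpha)$ which is integrable near zero, and put $W(t)=\int_0^{\min(t,\alpha)}w$. The \emph{Orlicz--Lorentz space} $\Lambda_{\Phi,w}$ is defined by the norm $\inf\{\lambda>0:I(f/\lambda)\le1\}$, where
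\[
I(f)=\int_0^\alpha\Phi(\mu(f))\,w=\int_0^\infty W(d(s,f))\,d\Phi(s).
\]

For the second family write $f^{**}(t)=\frac1t\int_0^t\mu(f)$. Let $F$ be a Banach function lattice over a non-zero $\sigma$-finite Borel measure on $(0,\alpha)$, containing the function $\min(1,1/t)$. The \emph{Lorentz space} $\Gamma_F$ consists of all $f$ with $f^{**}\in F$, and its norm is $\|f^{**}\|_F$. The spaces in both families are strongly symmetric.

\begin{theorem}\label{thm:examples}
Let $\M$ be of type {\rm I}. Let $E=\Lambda_{\Phi,w}$, or let $E=\Gamma_F$ with $F$ stable. Then $\EM$ is stable if and only if $\ED$ contains no copy of $c_0$. In particular it is stable if $E$ contains no copy of $c_0$.
\end{theorem}
\begin{proof}
We show that (S) holds for every algebra $\M$. The first claim then follows from Theorem \ref{thm:I}. The second follows from the first, applied to $L_\infty[0,\alpha)$, and Corollary \ref{cor:problem}. By \eqref{eq:ext}, the norms in (S) are given by the formulas above. Let $a$, $(z_n)$ and $(w_m)$ be as in (S). In the estimates below, $f\in\F_K$, $z\in\F$ and $d(\eta,z)\le\eta$.

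Suppose that $E=\Lambda_{\Phi,w}$. Since $W$ is concave and non-decreasing,
\begin{align*}
0\le I(f)+I(z)-I(f\oplus z)&\le\int_0^\infty\min\{W(d(s,f)),W(d(s,z))\}\,d\Phi(s)\\
&\le W(K)\Phi(\eta)+W(\eta)\Phi(K).
\end{align*}
Apply this twice. For each $\lambda>0$, both iterated limits of $I\big((a\oplus z_n\oplus w_m)/\lambda\big)$ are then equal to
\[
I(a/\lambda)+\lim_nI(z_n/\lambda)+\lim_mI(w_m/\lambda)\in[0,\infty].
\]
Suppose that the two limits in (S) are numbers $\ell_1<\ell_2$, and take $\ell_1<\lambda<\ell_2$. One order shows that the displayed quantity is at most $\ell_1/\lambda<1$. The other shows that it is at least $1$, a contradiction.

Suppose now that $E=\Gamma_F$. For $t\ge\eta$,
\[
\int_0^t\mu(f\oplus z)\ge\int_0^{t-\eta}\mu(f)+\int_0^\eta\mu(z)\ge\int_0^t\mu(f)+\int_0^t\mu(z)-K\eta-\eta t .
\]
For $t<\eta$ we have $f^{**}(t)\le K\eta/t$. Therefore, for all $t$,
\[
0\le f^{**}(t)+z^{**}(t)-(f\oplus z)^{**}(t)\le\min\{f^{**}(t),\ \eta+K\eta/t\}.
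\]
The stable lattice $F$ is order continuous, so the norm in $F$ of the right side tends to zero as $\eta\to0$. Applying this twice, we see that the limits in (S) are the iterated limits of $\|(a^{**}+z_n^{**})+w_m^{**}\|_F$. These coincide because $F$ is stable.
\end{proof}

The choice $F=L_q(t^{q/p-1}dt)$ gives the space $L_{p,q}$ with its usual norm. Together with Theorem \ref{thm:II}, this shows that for $1<p<\infty$ and $1\le q<\infty$ with $(p,q)\neq(2,2)$, the space $L_{p,q}(\M,\tau)$ is stable exactly when $\M$ is of type I.

Stability is not preserved by isomorphisms, and an equivalent stable norm on $E$ need not be symmetric. So Corollary \ref{cor:problem} does not by itself lift stable renormings. Theorem \ref{thm:examples} allows us to do this when the Hardy operator is bounded on $E$.

\begin{theorem}\label{thm:renorm}
Suppose that $E$ is isomorphic to a stable Banach space and that $\|f^{**}\|_E\le C\|f\|_E$ for all $f\in E$. Then $E$ has an equivalent norm which is both symmetric and stable. Consequently, $\EM$ is isomorphic to a stable space for every $\M$ of type {\rm I}.
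\end{theorem}
\begin{proof}
Let $\|\cdot\|'$ be an equivalent stable norm on $E$. The space $E$ contains no copy of $c_0$, and so it is order continuous. Put $J=\{j\in\mathbb Z:2^j<\alpha\}$ and $I_j=[2^{j-1},2^j)$. Let $F$ be the space of all scalar families $\lambda=(\lambda_j)_{j\in J}$ with $\sum_j\lambda_j\chi_{I_j}\in E$, normed by
\[
\|\lambda\|_F=\int_{\mathbb T^J}\Big\|\sum_{j\in J}\zeta_j\lambda_j\chi_{I_j}\Big\|'\,d\zeta ,
\]
where $d\zeta$ is the Haar probability measure. By order continuity the series converges uniformly in $\zeta$. This is a lattice norm, equivalent to $\|\sum_j\lambda_j\chi_{I_j}\|_E$. Moreover $F$ is isometric to a subspace of the $L_1$-space of functions on $\mathbb T^J$ with values in $(E,\|\cdot\|')$. Hence $F$ is stable.

Regard $F$ as a function lattice over the counting measure on $\{2^j:j\in J\}$. For a given $f$ let $g=\sum_jf^{**}(2^j)\chi_{I_j}$. Then $g\le f^{**}$. If $2^j\le t<2^{j+1}$ and $t<\alpha$, then $t/2\in I_j$, and so
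\[
\mu(t,f)\le f^{**}(2^j)=g(t/2).
\]
Dilation by the factor $2$ has norm at most $2$ on $E$. Thus $f\in E$ if and only if $g\in E$, and
\[
\tfrac12\|f\|_E\le\|g\|_E\le C\|f\|_E .
\]
Taking for $f$ the indicator function of a bounded interval, we see that $F$ contains $\min(1,1/t)$. Hence $E=\Gamma_F$ with equivalent norms. By Theorem \ref{thm:examples}, the spaces $\Gamma_F$ and $\Gamma_F(\M,\tau)$ are stable.
\end{proof}

\begin{remark}
If $\M$ is not of type I, Theorem \ref{thm:II} shows that no strongly symmetric renorming of $E$ makes $\EM$ stable, unless $\EM=L_2(\M,\tau)$ with equivalent norms. We make no claim about other renormings of $\EM$ in this case. We also do not know whether the assumption on the Hardy operator can be removed from Theorem \ref{thm:renorm}.
\end{remark}

\end{document}
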